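# A short proof of the large deviation principle for stochastic porous media equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of R. Zhang's large deviation principle in $L^1$ for porous medium equations with small multiplicative noise. One deterministic estimate replaces the doubling of variables and the Sobolev compactness argument of the original proof. Under the same hypotheses, we obtain the principle in $L^q$ for every $1\le q<m+1$.

## 1. The result

Fix $T>0$, $m>1$ and $K\ge1$. Put $p=m+1$, $p'=p/m$ and $Q=(0,T)\times\mathbb T^N$, where $\mathbb T^N$ is the unit torus. The norms of $L^r(\mathbb T^N)$ and $L^r(Q)$ are $\|\cdot\|_r$ and $\|\cdot\|_{r,Q}$. We write $Jf(t)=\int_0^tf(s)\,ds$.

Let $W=(\beta_k)_{k\ge1}$ be independent Brownian motions, and abbreviate $g(x,u(t,x))\in\ell^2$ to $g(u)$. For $0<\varepsilon\le1$ and $h\in L^2(0,T;\ell^2)$, consider
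$$du^\varepsilon=\Delta A(u^\varepsilon)\,dt+\sqrt\varepsilon\,g(u^\varepsilon)\cdot dW,\qquad u^\varepsilon(0)=u_0,\tag{1}$$
and the skeleton equation
$$\partial_tu=\Delta A(u)+g(u)\cdot h,\qquad u(0)=u_0.\tag{2}$$

**Hypothesis H** (as in [13]). The initial datum $u_0$ belongs to $L^p(\mathbb T^N)$. The function $A$ is differentiable, strictly increasing and odd. The function $a=\sqrt{A'}$ is differentiable away from $0$, and, with $\Psi(r)=\int_0^ra$,
$$a(0)\le K,\qquad |a'(r)|\le Kr^{(m-3)/2}\ \ (r>0),\qquad Ka(r)\ge\mathbf 1_{|r|\ge1},$$
$$K|\Psi(r)-\Psi(s)|\ge\begin{cases}|r-s|,&|r|\vee|s|\ge1,\\ |r-s|^{p/2},&|r|\vee|s|<1.\end{cases}$$
The map $g:\mathbb T^N\times\mathbb R\to\ell^2$ satisfies
$$|g(x,r)|\le K(1+|r|),\qquad |g(x,r)-g(y,s)|\le K(|x-y|+|r-s|).$$

**Solutions.** A *weak solution* of $\partial_tu=\Delta A(u)+f$, $u(0)=u_0$, is a function $u\in L^p(Q)$ with $u=u_0+\Delta JA(u)+Jf$ in distributions.

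An *entropy* is a convex $\eta\in C^2(\mathbb R)$ with $\eta''$ compactly supported. Put $A_\eta(r)=\int_0^r\eta'A'$, and for $\phi\in C_c^\infty([0,T)\times\mathbb T^N)$ put
$$\mathcal E(u;\eta,\phi)=\int\eta(u_0)\phi(0)\,dx+\int_Q\Big(\eta(u)\partial_t\phi+A_\eta(u)\Delta\phi-\phi\,\eta''(u)|\nabla\Psi(u)|^2\Big).$$
An *entropy solution* of (1) is a predictable $u\in L^p(\Omega\times Q)$ with $\nabla\Psi(u)\in L^2(\Omega\times Q)$ such that, for every entropy $\eta$ and every $\phi\ge0$, almost surely
$$\mathcal E(u;\eta,\phi)+\frac\varepsilon2\int_Q\phi\,\eta''(u)|g(u)|^2+\sqrt\varepsilon\int_0^T\Big(\int\phi\,\eta'(u)g(u)\,dx\Big)\cdot dW\ge0.\tag{3}$$
For (2), the last two terms are replaced by $\int_Q\phi\,\eta'(u)g(u)\cdot h$. Kinetic solutions are recalled in Section 4.

The definitions in [5, 13] also require $\nabla\int_0^u\theta a=\theta(u)\nabla\Psi(u)$ for $\theta\in C_b(\mathbb R)$. This is automatic, because $\int_0^u\theta a=F(\Psi(u))$ with $F'=\theta\circ\Psi^{-1}\in C_b(\mathbb R)$.

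Under H, equation (1) has a unique entropy solution $u^\varepsilon$, by Dareiotis, Gerencsér and Gess [5, Theorem 2.1]. This is the process studied, in kinetic form, in [13]. Applying that theorem on the Brownian filtration gives $u^\varepsilon=\mathcal G^\varepsilon(W)$ for a Borel map $\mathcal G^\varepsilon:C([0,T];\mathbb R^\infty)\to L^p(Q)$.

**Theorem.** *Assume H.*

**(a)** *For every $h\in L^2(0,T;\ell^2)$, equation (2) has a unique weak solution $u^h$. It is also the unique entropy solution and the unique kinetic solution.*

**(b)** *For every $1\le q<m+1$, the family $(u^\varepsilon)$ satisfies the large deviation principle in $L^q(Q)$ with the good rate function*
$$I(u)=\inf\Big\{\frac12\int_0^T|h|^2\,dt:\ u^h=u\Big\},\qquad\inf\emptyset=\infty.$$
*That is, $I$ has compact sublevel sets, and for every Borel set $B\subset L^q(Q)$,*
$$-\inf_{B^\circ}I\le\liminf_{\varepsilon\to0}\varepsilon\log\mathbb P(u^\varepsilon\in B)\le\limsup_{\varepsilon\to0}\varepsilon\log\mathbb P(u^\varepsilon\in B)\le-\inf_{\overline B}I.$$

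### Earlier work and what is new

Röckner, Wang and Wu [11] and Liu [9] proved large deviation principles for porous medium equations by monotonicity in $H^{-1}$. They need noise that is additive or Lipschitz in $H^{-1}$, which H does not provide.

The case $q=1$ of (b) is the main theorem of Zhang [13], and I know of no other proof of it. That proof follows the method of [6]. It uses generalized kinetic solutions, one doubling of variables for (2) and another for the controlled stochastic equation, an approximation of the coefficients uniform in the control, and compactness in fractional Sobolev spaces.

The new ingredient here is Proposition 3: *a function that solves the time-integrated form of (2), up to a remainder small in $L^p(Q)$, is close to $u^h$.* The remainder needs no regularity. It can therefore be a stochastic integral, or the error caused by replacing a control with a weakly close one. These two choices give the two conditions of the weak convergence method. The range $1<q<m+1$ and the explicit rate (13) are by-products.

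Lemmas 1 and 2 are classical (see [12, Chapter 5]), and Lemma 1 is Oleĭnik's uniqueness argument. Subtracting the noise from the solution is a standard device for additive noise. The defect measure in Section 4 is constructed as in [4]. Related equivalences between notions of solution appear in [3, 7]. All these steps are proved below.

### Quoted results

We use [5] only to define $u^\varepsilon$; its contraction and stability estimates are not needed. We use no result of [13]. Besides basic analysis and stochastic calculus, we quote two general facts.

**Classical solvability** [8, Chapter V, §8]. If $\widetilde A$ is smooth with $\widetilde A'>0$, and $v_0,f$ are smooth, then $\partial_tv=\Delta\widetilde A(v)+f$, $v(0)=v_0$, has a classical solution on $[0,T]\times\mathbb T^N$. (The maximum principle bounds $v$, so this is a uniformly parabolic problem.)

**Weak convergence criterion** ([1], [2, Theorem 6], in the form given in [10]). Let $S_M=\{h:\int_0^T|h|^2\le M\}$ carry the weak topology, in which it is compact and metrizable. Let $\mathcal A_M$ be the set of predictable processes with paths in $S_M$. For $h\in\mathcal A_M$, put
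$$u^{\varepsilon,h}=\mathcal G^\varepsilon(W+\varepsilon^{-1/2}Jh).$$
Then $\mathcal G^\varepsilon(W)$ satisfies the large deviation principle in a separable Banach space $E$, with good rate function $I$, provided that for every $M$:

* **(C1)** the map $h\mapsto u^h$ is continuous from $S_M$ to $E$;
* **(C2)** $\sup_{h\in\mathcal A_M}\mathbb E\|u^{\varepsilon,h}-u^h\|_E\to0$ as $\varepsilon\to0$.

## 2. The deterministic estimate

We first record two consequences of H. The function $a$ is even, and the bound on $a'$ is integrable at $0$. So $a$ has a limit at $0$, which equals $a(0)$ by the mean value theorem for $A$. Hence $A\in C^1$, and
$$A'(r)\le C(1+|r|)^{m-1},\qquad |A(r)|\le C(1+|r|)^m.\tag{4}$$
Next, by H and the Cauchy–Schwarz inequality,
$$\min(|r-s|^2,|r-s|^p)\le K^2|\Psi(r)-\Psi(s)|^2\le K^2(A(r)-A(s))(r-s).$$
For $u,v\in L^p(Q)$, split $Q$ according to whether $|u-v|\ge1$ and use Hölder's inequality. With $\gamma(s)=s^{1/2}+s^{1/p}$, this gives
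$$\|u-v\|_{2,Q}\le C\gamma(D(u,v)),\qquad D(u,v):=\int_Q(A(u)-A(v))(u-v).\tag{5}$$

**Lemma 1.** *If $w,z\in L^p(Q)$, $b\in L^{p'}(Q)$ and $w=\Delta Jb+z$, then $\int_Qbw\le\int_Qbz$.*

*Proof.* Denote mollification in $x$ by a subscript $\delta$, and let $B=Jb_\delta$. Then
$$\int_Qb_\delta\,(w-z)_\delta=\int_Q\partial_tB\,\Delta B=-\tfrac12\|\nabla B(T)\|_2^2\le0.$$
Let $\delta\to0$. ∎

**Lemma 2.** *For $f\in L^1(0,T;L^p(\mathbb T^N))$, the problem $\partial_tv=\Delta A(v)+f$, $v(0)=u_0$, has a unique weak solution $V[f]$. For almost every $t$,*
$$\|V[f](t)\|_p\le\|u_0\|_p+\int_0^t\|f\|_p\,ds,\qquad \|V[f](t)-V[\tilde f](t)\|_1\le\int_0^t\|f-\tilde f\|_1\,ds.\tag{6}$$

*Proof.* Uniqueness follows from (5) and Lemma 1 with $z=0$.

Let $A_n$ be the mollification of $A$ at scale $1/n$. Then $A_n'>0$, the bounds (4) hold uniformly in $n$, and $|A_n(r)-A(r)|\le Cn^{-1}(1+|r|)^m$. Choose smooth $u_{0,n}\to u_0$ in $L^p$ and smooth $f_n\to f$ in $L^1(0,T;L^p)$. Let $v_n$ be the classical solution of
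$$\partial_tv_n=\Delta A_n(v_n)+f_n,\qquad v_n(0)=u_{0,n}.$$

Multiplying by $|v_n|^{p-2}v_n$ gives $\frac1p\frac d{dt}\|v_n\|_p^p\le\|v_n\|_p^{p-1}\|f_n\|_p$. This yields the first bound in (6) for the approximations.

For the second bound, let $\tilde v_n$ correspond to $\tilde f_n$, and put $b=A_n(v_n)-A_n(\tilde v_n)$. Multiply the difference of the equations by $\tanh(b/\delta)$ and integrate. We have $\int\tanh(b/\delta)\Delta b\,dx\le0$, and $\tanh(b/\delta)\to\operatorname{sgn}(v_n-\tilde v_n)$ as $\delta\to0$. Thus $\|v_n(t)-\tilde v_n(t)\|_1\le\int_0^t\|f_n-\tilde f_n\|_1\,ds$.

Finally, $v_n=\Delta JA_n(v_n)+z_n$, where $z_n=u_{0,n}+Jf_n$ converges in $L^p(Q)$. Since $(v_n)$ is bounded in $L^p(Q)$, the functions $A_n(v_n)$ are bounded in $L^{p'}(Q)$ and differ from $A(v_n)$ by $O(1/n)$ in that space. Lemma 1 gives
$$D(v_n,v_l)\le C\big(\|z_n-z_l\|_{p,Q}+n^{-1}+l^{-1}\big)\to0\qquad(n,l\to\infty).$$
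By (5), $v_n$ converges to some $v$ in $L^2(Q)$, and almost everywhere along a subsequence. Along it, $A_n(v_n)\to A(v)$ in $L^1(Q)$ by uniform integrability. So the equation passes to the limit, and (6) follows from Fatou's lemma. ∎

In the rest of this section and in Section 3, $C$ depends only on $m,K,T,M$ and $\|u_0\|_p$.

**Proposition 3.** *For $h\in S_M$, equation (2) has a unique weak solution $u^h$, and $\|u^h\|_{p,Q}\le C$. If $u,z\in L^p(Q)$ satisfy*
$$u=u_0+\Delta JA(u)+J(g(u)\cdot h)+z,\tag{7}$$
*then*
$$\|u-u^h\|_{1,Q}\le C\gamma(\Theta),\qquad\Theta:=(1+\|u\|_{p,Q})^m\,\|z\|_{p,Q}.\tag{8}$$

*Proof.* Put $k(t)=K|h(t)|$, so that $\int_0^Tk^2\le K^2M$. At almost every time,
$$\|g(u)\cdot h\|_p\le k(1+\|u\|_p),\qquad\|(g(u)-g(\tilde u))\cdot h\|_1\le k\|u-\tilde u\|_1.\tag{9}$$

*Existence.* Consider the functions $u$ with $1+\|u(t)\|_p\le(1+\|u_0\|_p)e^{Jk(t)}$ for almost every $t$. By Fatou's lemma, they form a complete metric space under the distance $\operatorname{ess\,sup}_te^{-2Jk(t)}\|u(t)-\tilde u(t)\|_1$. By (6) and (9), the map $u\mapsto V[g(u)\cdot h]$ preserves this space and has Lipschitz constant at most $1/2$. Let $u^h$ be its fixed point.

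*The estimate.* Given (7), keep the source and drop the remainder: put $v=V[g(u)\cdot h]$. By (6), (9) and Hölder's inequality, $\|v\|_{p,Q}\le C(1+\|u\|_{p,Q})$. Since $u$ and $v$ have the same source,
$$u-v=\Delta J(A(u)-A(v))+z.$$
Lemma 1 and (4) give $D(u,v)\le\|A(u)-A(v)\|_{p',Q}\|z\|_{p,Q}\le C\Theta$. By (5),
$$\|u-v\|_{2,Q}\le C\gamma(\Theta).$$

The equations for $v$ and $u^h$ have no remainder, so (6) and (9) apply to their difference:
$$\|v(t)-u^h(t)\|_1\le\int_0^tk\|u-u^h\|_1\,ds\le K\sqrt M\,\|u-v\|_{2,Q}+\int_0^tk\|v-u^h\|_1\,ds.$$
Gronwall's lemma gives $\|v-u^h\|_{1,Q}\le C\|u-v\|_{2,Q}$, and (8) follows from the triangle inequality. Taking $z=0$ proves uniqueness. ∎

## 3. Proof of the large deviation principle

We verify (C1) and (C2) for $E=L^1(Q)$ and then interpolate.

### Step 1. Continuity in the control

Let $h_n\rightharpoonup h$ in $S_M$. The function $u=u^h$ satisfies (7) with control $h_n$ and remainder
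$$z_n(t,x)=\int_0^tg(x,u^h(s,x))\cdot(h-h_n)(s)\,ds.$$
Let $G(x)$ be the norm of $g(x,u^h(\cdot,x))$ in $L^2(0,T;\ell^2)$. Since $u^h\in L^p(Q)$ and $p>2$, we have $G\in L^p(\mathbb T^N)$.

Weak convergence gives $z_n(t,x)\to0$ whenever $G(x)<\infty$, and $|z_n|\le2\sqrt M\,G$. So $\|z_n\|_{p,Q}\to0$ by dominated convergence. By (8), $u^{h_n}\to u^h$ in $L^1(Q)$. This is (C1).

### Step 2. A moment bound

Let $h\in\mathcal A_M$ and $u=u^{\varepsilon,h}$. By Girsanov's theorem, under an equivalent probability measure $W+\varepsilon^{-1/2}Jh$ is a sequence of independent Brownian motions, and $u$ is the entropy solution driven by it. Consequently, $\mathbb P$-almost surely, $u\in L^p(Q)$ and (3) holds with $\sqrt\varepsilon\,dW$ replaced by $\sqrt\varepsilon\,dW+h\,dt$. Call this inequality (3′). We claim that
$$\mathbb E\|u\|_{p,Q}^p\le C.\tag{10}$$

For $R\ge1$, define an even entropy by
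$$\eta(0)=1,\qquad\eta'(0)=0,\qquad\eta''(r)=|r|^{p-2}(1-|r|/R)_+.$$
For $r\ge0$ the last factor is nonincreasing, so $r\eta''\le(p-1)\eta'$. Integrating gives $r\eta'\le p\eta$. Also $|\eta'|,\eta''\le1\le\eta$ on $[-1,1]$. Hence, uniformly in $R$,
$$(1+|r|)|\eta'(r)|+(1+|r|)^2\eta''(r)\le C\eta(r).\tag{11}$$

Put $Y_t=\int\eta(u(t))\,dx$, $y=\int\eta(u_0)\,dx$ and $\kappa=C(1+|h|)$. In (3′), take a countable family of test functions independent of $x$ that approximate the indicators of the intervals $[0,t]$. Drop the gradient term and use (11). Almost surely, for almost every $t$,
$$Y_t\le X_t:=y+\int_0^t\kappa Y\,ds+L_t,\qquad L_t=\sqrt\varepsilon\int_0^t\Big(\int\eta'(u)g(u)\,dx\Big)\cdot dW.$$
Here $L$ is a continuous local martingale. So $X$ is continuous, and therefore nonnegative. The product rule and $Y\le X$ give
$$0\le e^{-J\kappa(t)}X_t\le y+\int_0^te^{-J\kappa}\,dL.$$
The right side is a nonnegative local martingale, so its expectation is at most $y$. Since $J\kappa(T)\le C$, we get $\mathbb E\int_0^TY_t\,dt\le Cy$. As $R\to\infty$, $\eta(r)$ increases to $1+|r|^p/(p(p-1))$, and monotone convergence proves (10).

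### Step 3. Removing the noise

Take $\eta(r)=\pm r$ in (3′) and use the stochastic Fubini theorem. This shows that $u$ almost surely satisfies (7) with
$$z(t,x)=\sqrt\varepsilon\int_0^tg(x,u(s,x))\cdot dW(s).$$
Apply the Burkholder–Davis–Gundy inequality at each fixed $x$, then Hölder's inequality and (10):
$$\mathbb E\|z\|_{p,Q}^p\le C\varepsilon^{p/2}\int\mathbb E\Big(\int_0^T|g(u)|^2\,ds\Big)^{p/2}dx\le C\varepsilon^{p/2}.\tag{12}$$
Since $m/p+1/p=1$, Hölder's inequality with (10) and (12) gives $\mathbb E\Theta\le C\sqrt\varepsilon$. Apply (8) path by path. As $\gamma$ is concave,
$$\sup_{h\in\mathcal A_M}\mathbb E\|u^{\varepsilon,h}-u^h\|_{1,Q}\le C\varepsilon^{1/(2m+2)}.\tag{13}$$
This is (C2), so (b) holds for $q=1$.

For $1<q<p$, there is $\theta\in(0,1)$ with $\|\cdot\|_{q,Q}\le\|\cdot\|_{1,Q}^\theta\|\cdot\|_{p,Q}^{1-\theta}$. Together with $\|u^h\|_{p,Q}\le C$, (10) and Hölder's inequality, this gives (C1) and (C2) in $L^q(Q)$. Part (b) is proved. ∎

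## 4. Weak, entropy and kinetic solutions

It remains to prove the second sentence of (a). It shows that $I$ is exactly the rate function of [13].

Let $f\in L^1(0,T;L^p)$, and let $v\in L^p(Q)$ satisfy $\nabla\Psi(v)\in L^2(Q)$. Then $v$ is a *kinetic solution* of $\partial_tv=\Delta A(v)+f$, $v(0)=u_0$, if there is a finite measure $\nu\ge0$ on $[0,T]\times\mathbb T^N\times\mathbb R$ such that
$$\partial_t\mathbf 1_{v>\xi}=a^2(\xi)\Delta\mathbf 1_{v>\xi}+f\delta_{\xi=v}+\partial_\xi\big(|\nabla\Psi(v)|^2\delta_{\xi=v}+\nu\big)$$
holds weakly, with initial value $\mathbf 1_{u_0>\xi}$.

Products $\phi(t,x)\eta'(\xi)$ span a dense set of test functions. So the kinetic equation is equivalent to
$$\mathcal E(v;\eta,\phi)+\int_Q\phi\,\eta'(v)f=\int\phi\,\eta''\,d\nu\tag{14}$$
for all $\phi$ and all $\eta$ with $\eta'\in C_c^1(\mathbb R)$.

**Kinetic implies entropy, and entropy implies weak.** Given an entropy $\eta$, use (14) with $\eta'$ replaced by $\eta'\chi(\cdot/R)$, where $\chi\in C_c^\infty(\mathbb R)$ equals $1$ near $0$. Let $R\to\infty$. By dominated convergence, (14) holds for $\eta$, and its right side is nonnegative when $\phi\ge0$. This is the entropy inequality. Taking $\eta(r)=\pm r$ in the entropy inequality gives the weak formulation.

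The same cutoff applies to (1), with the stochastic integrals converging in probability. So any kinetic solution of (1) is the entropy solution $u^\varepsilon$.

**Weak implies kinetic.** Let $v=V[f]$, and let $v_n\to v$ be the almost everywhere convergent approximations from Lemma 2. Define $\Psi_n$ and $A_{n,\eta}$ using $A_n$ in place of $A$. For $\eta\in C^2$, the classical chain rule gives
$$\partial_t\eta(v_n)=\Delta A_{n,\eta}(v_n)-\eta''(v_n)|\nabla\Psi_n(v_n)|^2+\eta'(v_n)f_n.\tag{15}$$

Take $\eta(r)=r^2/2$ and integrate over $Q$. Since $v_n$ is bounded in $L^\infty(0,T;L^2)$ and $f_n$ in $L^1(0,T;L^2)$, the gradients $\nabla\Psi_n(v_n)$ are bounded in $L^2(Q)$. The functions $\Psi_n(v_n)$ are bounded in $L^2(Q)$ by (4), and they converge almost everywhere to $\Psi(v)$ because $A_n'\to A'$ locally uniformly. Hence $\nabla\Psi_n(v_n)\rightharpoonup\nabla\Psi(v)$ in $L^2(Q)$.

Along a subsequence, the measures $|\nabla\Psi_n(v_n)|^2\delta_{\xi=v_n}\,dx\,dt$ converge vaguely to a finite measure $\mu$. For continuous, compactly supported $\psi\ge0$, the functions $\sqrt{\psi(t,x,v_n)}$ converge boundedly almost everywhere. Weak lower semicontinuity of the $L^2$ norm therefore gives
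$$\int_Q\psi(t,x,v)|\nabla\Psi(v)|^2\le\int\psi\,d\mu.$$
Thus $\nu:=\mu-|\nabla\Psi(v)|^2\delta_{\xi=v}\,dx\,dt$ is a finite nonnegative measure.

Now let $\eta'\in C_c^1(\mathbb R)$. By (4) and uniform integrability, the functions $\eta(v_n)$, $A_{n,\eta}(v_n)$ and $\eta'(v_n)f_n$ converge in $L^1(Q)$ to $\eta(v)$, $A_\eta(v)$ and $\eta'(v)f$. Testing (15) with $\phi$ and letting $n\to\infty$ gives (14).

Apply these implications with $f=g(u)\cdot h$, which belongs to $L^1(0,T;L^p)$ for every $u\in L^p(Q)$. The three notions of solution of (2) coincide, and Proposition 3 completes the proof of (a). ∎
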